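\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\Oc}{\mathcal O}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bfseries Smith's slope bound and finite determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The slope of a compact plane set at an exterior point is the rate at which its analytic capacity grows when a small disk is placed there. Zhong recently proved with Fredholm determinants that the slope never exceeds one, and the bound also follows from Sarkar's proof of subadditivity by theta functions. We give an elementary proof. For a set with analytic boundary and exterior point $0$, we compress multiplication by $w/\overline w$ to the span of finitely many fractions $1/(w-c)$. The compression is a contraction. Two partial fraction identities reduce its determinant to a determinant of order two, whose modulus tends to the slope as poles are added.
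\end{abstract}

\medskip
\noindent\textbf{Keywords.} Analytic capacity, Smith's slope, Garabedian function, partial fractions, determinants.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 30C85. Secondary 30C40, 30E10.

\section{Introduction}\label{sec1}

\subsection{From analytic capacity to the slope bound}

Let $E\subset\C$ be compact, and let $\Omega_E$ be its exterior, the component of $\Chat\setminus E$ that contains $\infty$. If $g$ is holomorphic at $\infty$, we write $g'(\infty)$ for the coefficient of $1/w$ in its expansion there. Ahlfors \cite{A1947} defined the analytic capacity
\[
 \gamma(E)=\sup\{|f'(\infty)|:\ f\text{ holomorphic on }\Omega_E,\ |f|\le1,\ f(\infty)=0\}.
\]
The competitor with $f'(\infty)=\gamma(E)$ is the Ahlfors function of $E$.

Tolsa \cite{T2003} showed that $\gamma(E\cup F)$ is at most an absolute constant times $\gamma(E)+\gamma(F)$. Whether the constant can be taken to be one is the subadditivity problem. Smith \cite{S1974} examined the case in which $F$ is a closed disk $\overline D(z,s)$ shrinking to a finite point $z\in\Omega_E$. He proved that the \emph{slope}
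\[
 a_E(z)=\lim_{s\downarrow0}\frac{\gamma(E\cup\overline D(z,s))-\gamma(E)}{s}
\]
exists. The capacity of a disk is its radius, so subadditivity suggests the following question; see \cite[p.~300]{S1974} and, for its history, \cite[Section~1.1]{Z2026}.

\begin{question}[Smith]\label{que1}
Is the slope always at most one?
\end{question}

Smith settled the case of connected sets, and Murai \cite{M1992} reduced the problem to domains with radial slits. The full answer is the main theorem of Zhong \cite[Theorem~A]{Z2026}.

\begin{maintheorem}[Zhong]\label{thmA}
If $E\subset\C$ is compact and $z\in\Omega_E\setminus\{\infty\}$, then $0<a_E(z)\le1$. The value $1$ occurs.
\end{maintheorem}

We know of two earlier proofs. Zhong starts from the Cauchy singular integral operator on the boundary. He uses trace-class estimates and a chain of identities between Fredholm determinants to arrive at an orthogonal projection compressed to the graph of an operator. Sarkar \cite{Sa2026} subsequently proved that analytic capacity is strongly subadditive, which implies the upper bound. His argument combines Hadamard variations of kernel functions, theta functions on the Schottky double, Fay's identity, and an inequality of Regev and Stephens-Davidowitz for Gaussian measures on lattices.

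The purpose of this paper is to prove Theorem~\ref{thmA} with Cauchy's formula and finite matrices. Apart from textbook facts, the only result we quote is Garabedian's theorem of 1949 (Theorem~\ref{thmG} below).

\subsection{From Fredholm determinants to finite matrices}

Call a compact set $K$ \emph{analytic} if it is the union of finitely many (and at least one) disjoint closed Jordan domains with analytic boundaries. Suppose that $0\in\Omega_K$. For a nonempty finite subset $S$ of the interior of $K$, put
\[
 V_S=\operatorname{span}\Bigl\{\frac1{w-c}:c\in S\Bigr\}\subset L^2(\partial K,|dw|).
\]
Let $P_S$ be the orthogonal projection onto $V_S$, and define
\[
 T_S:V_S\to V_S,\qquad T_Sg=P_S\Bigl(\frac{w}{\overline w}\,g\Bigr).
\]
Since $|w/\overline w|=1$, the map $T_S$ is a contraction of a finite-dimensional Hilbert space. Its eigenvalues lie in the closed unit disk, so
\begin{equation}\label{eq:contraction}
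 |\det T_S|\le1 .
\end{equation}
The slope bound for analytic sets is therefore a consequence of the following formula.

\begin{maintheorem}\label{thmB}
Let $K$ be analytic and $0\in\Omega_K$. There are finite subsets $S_n$ of the interior of $K$ such that
\[
 a_K(0)=\lim_{n\to\infty}|\det T_{S_n}| .
\]
\end{maintheorem}

The strategy of comparing the slope with the determinant of a contraction is Zhong's. So is the use of Sylvester's identity on a perturbation of finite rank, and the phase $w/\overline w$ already appears in \cite[Section~3]{Z2026}. What is new here is the choice of the spaces $V_S$ and the operators $T_S$. On $V_S$, multiplication and division by $w$ are diagonal up to terms of rank one, so the determinant can be computed exactly before any limit is taken. This computation is akin to the formulas of Christoffel--Uvarov type for ratios of characteristic polynomials \cite{BDS2003,AP2004}; see Remark~\ref{rem2}. We do not reprove the equality cases and applications in \cite{Z2026}, or the stronger inequalities in \cite{Sa2026}.

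Section~\ref{sec2} recalls Garabedian's theorem and includes a proof of Smith's formula for the slope. Section~\ref{sec3} contains the new argument and the proofs of Theorems~\ref{thmB} and~\ref{thmA}.

\section{Capacity, duality, and Smith's formula}\label{sec2}

\subsection{Notation and standard facts}

The capacity $\gamma(E)$ depends only on $\Omega_E$. It is monotone and translation invariant, and Montel's theorem gives $\gamma(X_n)\to\gamma(X)$ whenever compact sets $X_n$ decrease to $X$ \cite[Chapter~I]{Ga1972}. If $E\ne\varnothing$, a regular exhaustion of $\Omega_E$ provides analytic sets $K_n$ decreasing to $\Chat\setminus\Omega_E$.

Let $K$ be analytic. We orient each component of $\Gamma=\partial K$ counterclockwise and use the inner product
\[
 \ip FG=\frac1{2\pi}\int_\Gamma F\,\overline G\,|dw| ,
\]
with norm $\|\cdot\|$. Let $\Oc$ be the space of functions holomorphic on a neighborhood of $\overline{\Omega_K}$ in $\Chat$, and let $\Oc_0$ consist of those that vanish at $\infty$. For $g\in\Oc$ and finite $z\in\Omega_K$, Cauchy's formulas read
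\begin{equation}\label{eq:cauchy}
 \frac1{2\pi i}\int_\Gamma g\,dw=g'(\infty),\qquad
 \frac1{2\pi i}\int_\Gamma\frac{g(w)}{w-z}\,dw=g(\infty)-g(z).
\end{equation}

\subsection{Garabedian's boundary identity}

The following theorem is classical \cite{G1949}; see also \cite[Chapter~I]{Ga1972} and \cite[Section~2]{YR2013}.

\begin{theorem}[Garabedian]\label{thmG}
The Ahlfors function $f$ of an analytic set $K$ belongs to $\Oc_0$, and $|f|=1$ on $\Gamma$. There is $q\in\Oc$, with $q(\infty)=1$ and without zeros in $\Omega_K$, such that $h=fq$ satisfies
\[
 h\,dw=i\,\overline q\,|dw|\qquad\text{on }\Gamma .
\]
\end{theorem}

Here $q^2/(2\pi i)$ is the Garabedian function, and $h\in\Oc_0$ has $h'(\infty)=\gamma(K)$. Conjugating the boundary identity gives $q\,dw=i\,\overline h\,|dw|$. Hence, for every continuous $F$ on $\Gamma$,
\[
 \ip Fq=\frac1{2\pi i}\int_\Gamma Fh\,dw,\qquad
 \ip Fh=\frac1{2\pi i}\int_\Gamma Fq\,dw .
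\]
The first formula in \eqref{eq:cauchy} now yields
\begin{equation}\label{eq:reproduce}
 \ip gq=\gamma(K)\,g(\infty)\quad(g\in\Oc),\qquad
 \ip gh=g'(\infty)\quad(g\in\Oc_0).
\end{equation}
When $0\in\Omega_K$, we write $q_0=q(0)$ and $h_0=h(0)$. The second formula in \eqref{eq:cauchy} then yields
\begin{equation}\label{eq:pole}
 \ip{g/w}q=-g(0)h_0,\qquad
 \ip{g/w}h=g(\infty)-g(0)q_0\qquad(g\in\Oc).
\end{equation}

By \eqref{eq:reproduce}, $\|q\|^2=\|h\|^2=\gamma(K)$. Expanding $\|G-q\|^2\ge0$ and $\|H-h\|^2\ge0$ gives the usual dual bounds
\begin{equation}\label{eq:dual}
 2\re H'(\infty)-\|H\|^2\le\gamma(K)\le\|G\|^2
 \qquad(H\in\Oc_0,\ G\in\Oc,\ G(\infty)=1).
\end{equation}
Finally, \eqref{eq:cauchy} applied to $q^2$ shows that
\begin{equation}\label{eq:qbound}
 |h(z)|^2\le|q(z)|^2\le1+\frac{\gamma(K)}{\dist(z,K)}\qquad(z\in\Omega_K\setminus\{\infty\}).
\end{equation}

\subsection{Adjoining a small disk}

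The next expansion is due to Smith \cite[Theorem~2.2]{S1974}. We prove it for completeness, using the trial functions of \cite[Section~2.2]{Z2026}.

\begin{lemma}[Smith]\label{lem1}
Let $K$ be analytic, with $\dist(0,K)\ge d>0$ and $\gamma(K)\le M$. There is a constant $C$, depending only on $d$ and $M$, such that
\begin{equation}\label{eq:smith}
 \bigl|\gamma(K\cup\overline D(0,s))-\gamma(K)-s\,(|q_0|^2-|h_0|^2)\bigr|\le Cs^2
 \qquad(0<s\le d/4).
\end{equation}
In particular, $a_K(0)=|q_0|^2-|h_0|^2$.
\end{lemma}

\begin{proof}
All implied constants depend only on $d$ and $M$. Put $\alpha=\overline{h_0}/q_0$ and $\beta=\overline{q_0}/q_0$, so that $|\alpha|,|\beta|\le1$, and let
\[
 G=q+s\alpha\,q/w,\qquad H=h+s\beta\,q/w .
\]
Then $H'(\infty)=\gamma(K)+s\beta$. On $\Gamma$ we have $\|q/w\|^2\le M/d^2$, so \eqref{eq:pole} with $g=q$ gives
\begin{align*}
 \|G\|^2&=\gamma(K)-2s|h_0|^2+O(s^2),\\
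 \|H\|^2&=\gamma(K)+2s\re\beta-2s|q_0|^2+O(s^2).
\end{align*}
On the circle $w=se^{it}$, the bound \eqref{eq:qbound} and Cauchy's estimates give
\[
 G=q_0+\overline{h_0}\,e^{-it}+O(s),\qquad
 H=h_0+\overline{q_0}\,e^{-it}+O(s).
\]
Including this circle in the boundary therefore adds $s(|q_0|^2+|h_0|^2)+O(s^2)$ to each squared norm. Now apply \eqref{eq:dual} to the analytic set $K\cup\overline D(0,s)$. Its lower and upper bounds both equal $\gamma(K)+s(|q_0|^2-|h_0|^2)+O(s^2)$.
\end{proof}

\section{Proof of the slope bound}\label{sec3}

In the first two subsections $K$ is analytic and $0\in\Omega_K$. Define a linear functional on $\Oc_0$ by
\[
 \lambda(g)=\ip{g-g(0)}{1/w}.
\]

\subsection{Reduction to a determinant of order two}

\begin{lemma}\label{lem2}
Let $S$ be a nonempty finite subset of the interior of $K$, and put $x=P_S(1-q)$ and $y=P_Sh$. Then
\begin{equation}\label{eq:two}
 |\det T_S|=\left|\det\begin{pmatrix}1-x(0)&-y(0)\\-\lambda(x)&1-\lambda(y)\end{pmatrix}\right| .
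\end{equation}
\end{lemma}

\begin{proof}
Write $S=\{c_1,\dots,c_N\}$; none of these points is $0$. The functions $e_j=1/(w-c_j)$ form a basis of $V_S$ and satisfy
\[
 we_j=c_j\bigl(e_j-e_j(0)\bigr),\qquad
 \frac{e_k}{w}=\frac1{c_k}\Bigl(e_k-\frac1w\Bigr).
\]
Consequently
\[
 \ip{T_Se_j}{e_k}=\ip{we_j}{e_k/w}
 =\frac{c_j}{\overline{c_k}}\Bigl(\ip{e_j}{e_k}-e_j(0)\ip1{e_k}-\lambda(e_j)\Bigr).
\]
By \eqref{eq:reproduce}, $\ip q{e_k}=0$ and $\ip h{e_k}=1$. Hence $\ip x{e_k}=\ip1{e_k}$ and $\ip y{e_k}=1$. If we define $R:V_S\to V_S$ by
\[
 Rg=g-g(0)\,x-\lambda(g)\,y ,
\]
the preceding identity becomes
\[
 \ip{T_Se_j}{e_k}=\frac{c_j}{\overline{c_k}}\,\ip{Re_j}{e_k}.
\]
Take determinants of these $N\times N$ matrices and cancel the Gram determinant of the basis. This gives $\det T_S=\det R\cdot\prod_j(c_j/\overline{c_j})$, and so $|\det T_S|=|\det R|$.

Finally, $R=I-XY$, where $Y:V_S\to\C^2$ and $X:\C^2\to V_S$ are given by $Yg=(g(0),\lambda(g))$ and $X(\xi,\eta)=\xi x+\eta y$. Sylvester's identity gives $\det R=\det(I-YX)$, and $I-YX$ is the matrix in \eqref{eq:two}.
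\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Any $g\in\Oc_0$ is represented on $\Gamma$ by its Cauchy integral over curves lying slightly inside $K$. The Riemann sums of that integral converge uniformly on $\Gamma$, and each belongs to some $V_S$. Applying this to $1-q$ and to $h$, we obtain finite sets $S_n$ such that
\[
 x_n=P_{S_n}(1-q)\to1-q,\qquad y_n=P_{S_n}h\to h\qquad\text{in }L^2(\Gamma).
\]
By \eqref{eq:cauchy}, the functional $g\mapsto g(0)$ is continuous on $\Oc_0$ for the $L^2(\Gamma)$ norm, and hence so is $\lambda$. Thus the matrices in \eqref{eq:two} converge to the matrix with $x=1-q$ and $y=h$.

Taking $g=1$ in \eqref{eq:pole} gives $\ip q{1/w}=-\overline{h_0}$ and $\ip h{1/w}=1-\overline{q_0}$. With $m=\ip1{1/w}$, it follows that
\[
 \lambda(1-q)=\overline{h_0}+mq_0,\qquad
 \lambda(h)=1-\overline{q_0}-mh_0 .
\]
The determinant of the limit matrix is therefore
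\[
 \det\begin{pmatrix}q_0&-h_0\\-\overline{h_0}-mq_0&\overline{q_0}+mh_0\end{pmatrix}
 =|q_0|^2-|h_0|^2 .
\]
This number is nonnegative, and it equals $a_K(0)$ by Lemma~\ref{lem1}.
\end{proof}

\subsection{Passage to arbitrary compact sets}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Translate $z$ to $0$. If $E$ is empty or a single point, then $\gamma(E)=0$ and $\gamma(E\cup\overline D(0,s))=s$ for small $s$, because isolated points are removable. In these cases $a_E(0)=1$, which proves the last assertion.

Now let $E\ne\varnothing$. Choose analytic sets $K_n$ decreasing to $\Chat\setminus\Omega_E$, and choose $d>0$ with $\overline D(0,d)\subset\Omega_E$. After discarding finitely many terms we have $\dist(0,K_n)\ge d$ for all $n$. Let $f_n,q_n$ be the functions that Theorem~\ref{thmG} associates with $K_n$. By Lemma~\ref{lem1}, Theorem~\ref{thmB} and \eqref{eq:contraction},
\[
 a_{K_n}(0)=|q_n(0)|^2\bigl(1-|f_n(0)|^2\bigr)\le1 .
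\]
By \eqref{eq:qbound} and Montel's theorem, we may pass to a subsequence along which $q_n\to q$ and $f_n\to f$ locally uniformly on $\Omega_E$. Since $q(\infty)=1$, Hurwitz's theorem gives $q(0)\ne0$. Since $|f|\le1$ and $f(\infty)=0$, the maximum principle gives $|f(0)|<1$. Hence $a_{K_n}(0)$ converges to a number $a\in(0,1]$.

Fix $0<s\le d/4$. The sets $K_n\cup\overline D(0,s)$ decrease to a compact set with the same exterior as $E\cup\overline D(0,s)$. The estimate \eqref{eq:smith} holds for every $K_n$ with one constant $C$, determined by $d$ and $M=\gamma(K_1)$. Letting $n\to\infty$ in it, we get
\[
 \bigl|\gamma(E\cup\overline D(0,s))-\gamma(E)-sa\bigr|\le Cs^2 .
\]
Thus the slope $a_E(0)$ exists and equals $a\in(0,1]$.
\end{proof}

\begin{remark}\label{rem1}
For a disk, one pole suffices. Let $K=\overline D(c,r)$ with $|c|>r$, so that $q=1$ and $h=r/(w-c)$, and take $S=\{c\}$. Then $T_S$ is multiplication by the mean of $w/\overline w$ over $\partial K$, which is $(c/\overline c)(1-r^2/|c|^2)$. Its modulus is exactly $a_K(0)=1-r^2/|c|^2$.
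\end{remark}

\begin{remark}\label{rem2}
By Andr\'eief's identity, $\det T_S$ is the mean of $\prod_{k=1}^N(w_k/\overline{w_k})$ for the probability measure on $\Gamma^N$ proportional to $|\det(e_j(w_k))|^2\,|dw_1|\cdots|dw_N|$. Theorem~\ref{thmB} thus expresses the slope as a limit of moduli of averages of unimodular functions. The quantity averaged is a characteristic polynomial at $0$ divided by its conjugate. Akemann and Pottier \cite{AP2004} express averages of such ratios as determinants of orthogonal polynomials and their Cauchy transforms, extending formulas of Baik, Deift and Strahov \cite{BDS2003} on the line. Lemma~\ref{lem2} is an identity of the same kind.
\end{remark}

\section*{Acknowledgments}
This note was prompted by Zhong's paper \cite{Z2026}, to which Theorem~\ref{thmA} and the determinantal approach to it are due. The material of Section~\ref{sec2} is known and is included to make the proof self-contained.

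\end{document}
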